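\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof for the nonlocal mean curvature flow]{A short proof of existence and smoothness for the nonlocal mean curvature flow of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Keywords: Nonlocal mean curvature flow; Littlewood--Paley decomposition; Maximum principle; Vanishing viscosity.}

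\begin{abstract}
We give a short, self-contained proof of the theorem of Attiogbe, Fall and Weth on short time existence, uniqueness and optimal H\"older regularity for entire graphs moving by fractional mean curvature. All regularity estimates come from one inequality, obtained by applying the maximum principle to a single Littlewood--Paley block of the solution. No linear nonlocal equation has to be solved. The argument also gives smoothness for positive times, and it removes the loss of H\"older exponent in the higher order estimates.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns hypersurfaces $\partial E(t)\subset\R^N$, $N\ge2$, whose outward normal velocity equals $-H^\alpha_{E(t)}$. Here $\alpha\in(0,1)$, and
\begin{equation}\label{eq:Hset}
H^\alpha_E(\xi)=P.V.\int_{\R^N}\frac{\mathbf 1_{E^c}(\xi')-\mathbf 1_E(\xi')}{|\xi-\xi'|^{N+\alpha}}\,d\xi',\qquad \xi\in\partial E,
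\end{equation}
is the fractional mean curvature, which goes back to Caffarelli and Souganidis \cite{CS}. Viscosity solutions of this flow were constructed by Imbert \cite{Im}, and the evolution of Lipschitz graphs was studied in \cite{Ca,CN}. S\'aez and Valdinoci \cite{SV} proved a comparison principle for smooth solutions. Julin and La Manna \cite{JL} obtained classical solutions starting from bounded $C^{1,1}$ sets.

We consider entire graphs, and we put $n=N-1$. If $E$ is the subgraph of $u:\R^n\to\R$, integration in the vertical variable shows that the curvature at $(x,u(x))$ is
\begin{equation}\label{eq:Hgraph}
H(u)(x)=P.V.\int_{\R^n}\frac{\cG(p_u(x,z))}{|z|^{n+\alpha}}\,dz,
\end{equation}
where
\[
p_u(x,z)=\frac{u(x+z)-u(x)}{|z|},\qquad \cG(p)=-\int_{-p}^p\frac{d\tau}{(1+\tau^2)^{\frac{N+\alpha}2}} .
\]
With $Q(u)=\sqrt{1+|\nabla u|^2}$ and $\cH(u)=Q(u)H(u)$, the flow becomes
\begin{equation}\label{eq:flow}
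\partial_tu+\cH(u)=0\quad\text{in }[0,T]\times\R^n,\qquad u(0)=u_0 .
\end{equation}
Fix $\beta\in(\alpha,1)$. A \emph{classical solution} is a continuous function $u$, differentiable in $t$ and with $u(t)\in C^{1+\beta}_{loc}(\R^n)$ for each $t$, which satisfies \eqref{eq:flow} pointwise.

Our purpose is to give a simple proof of the following result, which is due to Attiogbe, Fall and Weth \cite[Theorem 1.1]{AFW}. All H\"older norms are taken over $\R^n$.

\begin{theorem}\label{th:main}
Let $\beta\in(\alpha,1)$, $\rho\in(0,\frac1{1+\alpha})$, $\gamma=\beta+\rho(1+\alpha)$ and $\nu>0$. There are $T,C>0$, depending only on $N,\alpha,\beta,\rho,\nu$, with the following property. If $u_0\in C^{1+\gamma}_{loc}(\R^n)$ and $\|\nabla u_0\|_{C^\gamma}\le\nu$, then \eqref{eq:flow} has a classical solution $u$ with
\begin{equation}\label{eq:main1}
\|u-u_0\|_{C^\rho([0,T],C^{1+\beta})}+\|u-u_0\|_{C^{1+\rho}([0,T],C^{\beta-\alpha})}\le C .
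\end{equation}
It is the only classical solution for which $u-u_0$ is bounded. If also $\nabla u_0\in C^{1+\gamma}$, then
\begin{equation}\label{eq:main2}
\|\nabla u\|_{C^\rho([0,T],C^{1+\beta})}\le C\|\nabla u_0\|_{C^{1+\gamma}} .
\end{equation}
\end{theorem}

In \cite{AFW}, the space $C^{1+\beta}$ in \eqref{eq:main2} is replaced by $C^{1+\beta'}$ with $\beta'<\beta$. The boundedness of $u-u_0$ in the uniqueness statement is in fact automatic, see Remark~\ref{rem:balls}.

The other three theorems of \cite{AFW} follow with little further work. The first gives smoothness for positive times.

\begin{theorem}\label{th:smooth}
The solution in Theorem~\ref{th:main} satisfies $u(t)\in C^\infty(\R^n)$ for $0<t\le T$. With $\mu=\rho+\frac{\alpha}{1+\alpha}$, we have for every integer $k\ge1$
\[
\|t^k\nabla u\|_{C^\mu([0,T],C^{k+\beta})}\le C_k,\qquad C_k=C_k(N,\alpha,\beta,\rho,\nu).
\]
\end{theorem}

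This contains \cite[Theorem 1.2]{AFW}, where the time exponent is at most $\frac\alpha{1+\alpha}$ and the space exponent is $k+\beta'$. The last two statements concern quantities and spaces that the flow preserves. We write $\cC_0^\sigma$ for the closure of $C_c^\infty(\R^n)$ in $C^\sigma$.

\begin{theorem}\label{th:univ}
The solution in Theorem~\ref{th:main} satisfies, for $0\le t\le T$,
\[
\|\nabla u(t)\|_\infty\le\|\nabla u_0\|_\infty,\qquad \|\partial_tu(t)\|_\infty\le\|\cH(u_0)\|_\infty .
\]
If $u_0$ is bounded, then $\|u(t)\|_\infty\le\|u_0\|_\infty$.
\end{theorem}

\begin{theorem}\label{th:decay}
If the datum in Theorem~\ref{th:main} belongs to $\cC_0^{1+\beta}$, then
$u\in C^\rho([0,T],\cC_0^{1+\beta})\cap C^{1+\rho}([0,T],\cC_0^{\beta-\alpha})$.
\end{theorem}

The earlier approaches first develop a linear theory for operators with variable coefficients. In \cite{AFW}, the linearization of $\cH$ is shown to generate an analytic semigroup by means of \cite{AK} and the elliptic estimates of \cite{Fa}. An interpolation space is then identified so that the maximal regularity theory of \cite{Lu} applies. Matioc and Walker \cite{MW} treat periodic graphs by localization, Fourier multipliers and Amann's quasilinear theory. Chen, Hu and Nguyen \cite{CHN} use Schauder estimates for pseudodifferential systems, proved by freezing coefficients. The last two papers allow rougher initial data, which we do not consider.

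We work directly with the nonlinear equation. Let $g$ be the part of $u$ with frequencies of size $1/r$. The proof rests on two observations.
\begin{enumerate}
\item Since $\cH$ commutes with translations, Taylor's formula shows that $\partial_tg+D\cH(u)[g]$ is of lower order (Lemma~\ref{lem:lin}). Only sup norm bounds for the derivatives of $\cH$ are needed.
\item At a maximum point of $g$ we have $D\cH(u)[g]\ge c\,r^{-1-\alpha}g$. Indeed, the kernel of $D\cH(u)$ dominates a multiple of a nonnegative function whose convolution with $g$ vanishes (Lemma~\ref{lem:max}).
\end{enumerate}
Thus $g$ decays at the rate $r^{-1-\alpha}$, up to a small source term. This one estimate gives the existence time, the optimal regularity and the smoothing. It survives the addition of viscosity, so the heat equation is the only linear equation we solve.

Both observations have precedents. The first is a form of Bony's paralinearization \cite{Bo}, and its proof is related to the commutator estimate of Constantin, E and Titi \cite{CET}. Alazard and Lazar \cite{AL} used paralinearization to simplify the Cauchy theory of the Muskat equation. The second is a version of the frequency localized maximum principle of Wang and Zhang \cite{WZ}. Inequalities of this type were used for linear nonlocal Schauder estimates by Zhang and Zhao \cite{ZZ} and by Ling and Zhao \cite{LZ}. Comparing with a low frequency kernel is close to an idea of Li \cite{Li}. Our contribution is to combine the two observations for \eqref{eq:flow}, in forms that have short direct proofs. None of the cited results is assumed below.

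Section~\ref{s:prel} fixes the norms. Section~\ref{s:op} treats the operator $\cH$, and Section~\ref{s:max} contains the maximum principles. The theorems are proved in Section~\ref{s:proofs}.

\section{Notation and preliminary estimates}\label{s:prel}

We put
\[
s=1+\alpha,\qquad \kappa=\beta/2,\qquad u^y=u(\cdot-y),\qquad f_r=r^{-n}f(\cdot/r),
\]
the last notation being used only for the kernels $\chi,\psi,\phi$ below. The H\"older seminorm of order $\theta\in(0,1]$ is $[\,\cdot\,]_\theta$. For integer $\sigma$, the space $C^\sigma$ consists of the functions with bounded continuous derivatives up to order $\sigma$. Constants $C,c>0$ may depend on $N,\alpha,\beta$ and on the parameters $M,\sigma,k,\rho,\nu$ in use. They do not depend on scales, times or the viscosity.

Let $X=\{u\in C^1_{loc}(\R^n):\nabla u\in C^\beta\}$, which is a Banach space modulo constants. For $u\in X$ and $0<r\le1$ we define
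\[
\sn u_r=\|\nabla u\|_\infty+r^\beta[\nabla u]_\beta .
\]
Then $\sn u_r\le\sn u_1=\|\nabla u\|_{C^\beta}$, and
\begin{equation}\label{eq:shift}
\sn{u^y-u}_r\le(|y|^\beta+2r^\beta)\,[\nabla u]_\beta .
\end{equation}

Fix a real radial Schwartz function $\chi$ with $\hat\chi(\xi)=1$ for $|\xi|\le1$ and $\hat\chi(\xi)=0$ for $|\xi|\ge2$. Set
\[
\psi=\chi_{1/2}-\chi,\qquad \phi=(\chi_4)^2\Big/\int_{\R^n}(\chi_4)^2 .
\]
Then $\hat\psi$ is supported in $\{1\le|\xi|\le4\}$, so all moments of $\psi$ vanish. The function $\phi$ is an even Schwartz probability density, and $\hat\phi$ is supported in $\{|\xi|\le1\}$. Hence
\begin{equation}\label{eq:phi}
\phi_r*\psi_r=0,\qquad 0\le\phi_r(z)\le Cr^s|z|^{-n-s}.
\end{equation}
For a Lipschitz function $u$ and $\sigma>0$, we define
\[
|u|_\sigma=\|\chi*\nabla u\|_\infty+\sup_{0<r\le1}r^{-1-\sigma}\|\psi_r*u\|_\infty .
\]
This is nondecreasing in $\sigma$. The next lemma is standard (see \cite[Chapter 2]{BCD}), and we recall its proof.

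\begin{lemma}\label{lem:LP}
\begin{enumerate}
\item[(i)] We have $|u|_\sigma\le C\|\nabla u\|_{C^\sigma}$. If $\sigma\notin\N$, then also $\|\nabla u\|_{C^\sigma}\le C|u|_\sigma$.
\item[(ii)] If $\sigma\ge\beta$ and $0<r\le1$, then $\sn{\psi_r*u}_r+\sn{u-\chi_r*u}_r\le Cr^\sigma|u|_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality follows from Taylor's formula, because $\psi$ annihilates polynomials. Since $\psi=\chi_{1/4}*\psi$, we have $\|\nabla^i(\psi_r*u)\|_\infty\le Cr^{1+\sigma-i}|u|_\sigma$ for all $i\ge0$. Write
\[
w=u-\chi_r*u=\sum_{j\ge0}\psi_{r_j}*u,\qquad r_j=2^{-j}r .
\]
Let $m\ge0$ be an integer and let $\theta\in(0,1)$ with $m+\theta\le\sigma$. Summing over $j$ and using $\sum_jr_j^\theta\min\{1,|y|/r_j\}\le C|y|^\theta$, we get
\[
\|\nabla^{m+1}w\|_\infty+r^\theta[\nabla^{m+1}w]_\theta\le Cr^{\sigma-m}|u|_\sigma .
\]
The same bound holds for the single term $\psi_r*u$. The choice $m=0$, $\theta=\beta$ gives (ii). The choice $r=1$ completes (i), because $\chi=\chi_{1/2}*\chi$ shows that all derivatives of $\chi*\nabla u$ are bounded by constant multiples of $\|\chi*\nabla u\|_\infty$.
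\end{proof}

In particular, $|\cdot|_\beta$ and $\sn\cdot_1$ are equivalent on $X$.

\section{Regularity and linearization of the curvature operator}\label{s:op}

Let $q_u(x,z)=\nabla u(x)\cdot z/|z|$. Since $\cG(q_u)$ is odd in $z$, we may rewrite \eqref{eq:Hgraph} as
\begin{equation}\label{eq:Habs}
H(u)(x)=\int_{\R^n}\frac{\cG(p_u)-\cG(q_u)}{|z|^{n+\alpha}}\,dz .
\end{equation}
The function $\cG$ is odd, decreasing and bounded together with each of its derivatives. In particular, \eqref{eq:Habs} converges absolutely for every $u\in C^{1+\beta}_{loc}(\R^n)$.

\begin{lemma}\label{lem:H}
The map $\cH:X\to C_b(\R^n)$ is smooth. If $|u|_\beta,|v|_\beta\le M$, $k\ge0$ and $0<r\le1$, then
\begin{align}
\|D^k\cH(u)[w_1,\dots,w_k]\|_\infty&\le Cr^{-\alpha}\prod_{i=1}^k\sn{w_i}_r,\label{eq:Dk}\\
\|\cH(u)-\cH(v)\|_{C^{\beta-\alpha}}&\le C|u-v|_\beta .\label{eq:Lip}
\end{align}
Moreover, if $|u_j|_\beta\le M$ and $u_j\to u$ locally uniformly, then $\cH(u_j)\to\cH(u)$ locally uniformly.
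\end{lemma}

\begin{proof}
Let $\omega(z)=\min\{1,(|z|/r)^\beta\}$. For $w\in X$ we have
\[
|p_w|,\,|q_w|\le\sn w_r,\qquad |p_w-q_w|\le2\omega(z)\sn w_r .
\]
Differentiating \eqref{eq:Habs} in the directions $w_1,\dots,w_k$ gives
\begin{equation}\label{eq:DkH}
D^kH(u)[w_1,\dots,w_k]=\int_{\R^n}\Big(\cG^{(k)}(p_u)\prod_ip_{w_i}-\cG^{(k)}(q_u)\prod_iq_{w_i}\Big)\frac{dz}{|z|^{n+\alpha}} .
\end{equation}
Changing one factor at a time, we see that the bracket is bounded by $C\omega(z)\prod_i\sn{w_i}_r$. As $0<\alpha<\beta$, we have $\int\omega(z)|z|^{-n-\alpha}dz=Cr^{-\alpha}$. This justifies the differentiation and proves \eqref{eq:Dk} for $H$. The derivatives of $Q$ are bounded by $C\prod_i\|\nabla w_i\|_\infty$, so Leibniz's rule gives \eqref{eq:Dk} for $\cH$. By Taylor's formula, these directional derivatives are Fr\'echet derivatives.

To prove \eqref{eq:Lip}, put $w=u-v$. Then $\cH(u)-\cH(v)$ is the average of $D\cH(a)[w]$ over the points $a$ of the segment from $v$ to $u$. By \eqref{eq:Dk}, $\|D\cH(a)[w]\|_\infty\le C\sn w_1$. For $|y|=r\le1$, translation invariance gives
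\[
\big(D\cH(a)[w]\big)^y-D\cH(a)[w]=D\cH(a^y)[w^y-w]+\big(D\cH(a^y)-D\cH(a)\big)[w].
\]
By \eqref{eq:Dk} with $k=1,2$ and by \eqref{eq:shift}, this is bounded by $Cr^{\beta-\alpha}\sn w_1$. This proves \eqref{eq:Lip}.

In the last assertion, $\nabla u_j\to\nabla u$ locally uniformly by the Arzel\`a--Ascoli theorem. So $\cH(u_j)\to\cH(u)$ pointwise by dominated convergence in \eqref{eq:Habs}. The functions $\cH(u_j)$ are equicontinuous by \eqref{eq:Lip} with $v=0$.
\end{proof}

Each of the two terms on the left of the next inequality is expected to have size $r^{\sigma-\alpha}|u|_\sigma$. Their difference is smaller by the factor $r^\kappa$. The constant depends on $u$ only through $M$.

\begin{lemma}\label{lem:lin}
If $|u|_\beta\le M$, $\sigma\ge\beta$ and $0<r\le1$, then
\[
\big\|\psi_r*\cH(u)-D\cH(u)[\psi_r*u]\big\|_\infty\le Cr^{\sigma-\alpha+\kappa}|u|_\sigma .
\]
\end{lemma}

\begin{proof}
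Put $\Psi(w)=\cH(w)-D\cH(u)[w]$. By translation invariance and Fubini's theorem, the function to be estimated is
\[
\int_{\R^n}\psi_r(y)\Psi(u^y)\,dy .
\]
Let $\ell\in[r,1]$ and $v=\chi_\ell*u$. We first replace $u^y$ by $v^y$. By Lemma~\ref{lem:LP}(ii) and \eqref{eq:shift}, each $w$ on the segment from $u^y$ to $v^y$ satisfies $\sn w_1\le C$ and $\sn{w-u}_\ell\le C(\ell^\beta+|y|^\beta)$. Since $D\Psi(w)=D\cH(w)-D\cH(u)$, estimate \eqref{eq:Dk} with $k=2$ yields
\begin{equation}\label{eq:rough}
\begin{split}
\|\Psi(u^y)-\Psi(v^y)\|_\infty&\le C\ell^{-\alpha}(\ell^\beta+|y|^\beta)\sn{u-v}_\ell\\
&\le C\ell^{\sigma-\alpha}(\ell^\beta+|y|^\beta)|u|_\sigma .
\end{split}
\end{equation}

Next, $y\mapsto v^y$ is a smooth map into $X$, and $\sn{\nabla^iv}_1\le C\ell^{-i}|u|_\beta$ for every $i$. The chain rule and \eqref{eq:Dk} with $r=1$ therefore give $\|\nabla_y^m\Psi(v^y)\|_\infty\le C_m\ell^{-m}|u|_\beta$ for all $y$ and all $m\ge1$. Since $\psi_r$ annihilates the Taylor polynomials of $\Psi(v^y)$ at $y=0$, we obtain
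\begin{equation}\label{eq:smoothpart}
\Big\|\int_{\R^n}\psi_r(y)\Psi(v^y)\,dy\Big\|_\infty\le C_m(r/\ell)^m|u|_\beta .
\end{equation}
Integrating \eqref{eq:rough} against $|\psi_r|$ and adding \eqref{eq:smoothpart}, we arrive at the bound
\[
\big(C\ell^{\sigma-\alpha+\beta}+C_m(r/\ell)^m\big)|u|_\sigma .
\]
Now take $\ell=r^\theta$ with $\theta=\frac{\sigma-\alpha+\kappa}{\sigma-\alpha+\beta}\in(0,1)$, and take $m\ge\frac{\sigma-\alpha+\kappa}{1-\theta}$.
\end{proof}

\section{Maximum principles in the entire space}\label{s:max}

For $\e\in[0,1]$ and $T\in(0,1]$, let $\cS_\e(T,M)$ be the set of continuous functions $u$ on $[0,T]\times\R^n$ such that $u(t)\in X$ and $|u(t)|_\beta\le M$ for all $t$, and
\begin{equation}\label{eq:duhamel}
u(t)=e^{\e t\Delta}u(0)-\int_0^te^{\e(t-t')\Delta}\cH(u(t'))\,dt' .
\end{equation}
By Lemma~\ref{lem:H}, $\cH(u)$ is bounded and continuous in $(t,x)$. So the elements of $\cS_0(T,M)$ are classical solutions. For every $\e$ and every Schwartz function $\varphi$, the function $\varphi*u$ is $C^1$ in $t$ and smooth in $x$, and
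\begin{equation}\label{eq:conv}
(\partial_t-\e\Delta)(\varphi*u)=-\varphi*\cH(u).
\end{equation}
Formula \eqref{eq:duhamel} can be restarted at any intermediate time, so the estimates below also apply on subintervals of $[0,T]$.

To make suprema attained we use the convex function $\zeta(x)=\sqrt{1+|x|^2}$. It belongs to $X$ and satisfies $\Delta\zeta\le n$.

\subsection{The estimate for one frequency block}

\begin{lemma}\label{lem:max}
Let $|u|_\beta\le M$, and suppose that $w\in X$ attains its global maximum at $x$. Then, for all $r>0$,
\[
D\cH(u)[w](x)\ge c\,r^{-s}(w-\phi_r*w)(x).
\]
\end{lemma}

\begin{proof}
At the point $x$ we have $\nabla w=0$, hence $q_w=0$ and $DQ(u)[w]=0$. Moreover $p_w\le0$, $Q(u)\ge1$ and $\cG'(p_u)\le-c$. By \eqref{eq:DkH},
\[
D\cH(u)[w](x)=Q(u)\int_{\R^n}\frac{\cG'(p_u)\,p_w}{|z|^{n+\alpha}}\,dz\ge c\int_{\R^n}\frac{w(x)-w(x+z)}{|z|^{n+s}}\,dz .
\]
The last numerator is nonnegative, and $|z|^{-n-s}\ge c\,r^{-s}\phi_r(z)$ by \eqref{eq:phi}.
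\end{proof}

\begin{proposition}\label{prop:block}
Let $u\in\cS_\e(T,M)$, $\sigma\ge\beta$ and $A=\sup_t|u(t)|_\sigma<\infty$. Then, for $0<r\le1$ and $0\le t\le T$,
\[
\|\psi_r*u(t)\|_\infty\le e^{-ct/r^s}\|\psi_r*u(0)\|_\infty+CA\,r^{1+\sigma+\kappa}\min\{1,t/r^s\}.
\]
\end{proposition}

\begin{proof}
Put $g=\psi_r*u$ and $L=D\cH(u(t))$. The function $g$ is bounded, and \eqref{eq:conv} and Lemma~\ref{lem:lin} give
\begin{equation}\label{eq:g}
|\partial_tg-\e\Delta g+Lg|\le F:=CA\,r^{\sigma-\alpha+\kappa}.
\end{equation}
Let $\lambda=c\,r^{-s}$ with $c$ from Lemma~\ref{lem:max}, and let
\[
b(t)=e^{-\lambda t}\|g(0)\|_\infty+\frac F\lambda(1-e^{-\lambda t}),\qquad\text{so that}\quad b'+\lambda b=F .
\]
It suffices to show that $|g|\le b$. By \eqref{eq:Dk}, there is $K_0$ with $|L\zeta|\le K_0$ for all $t$. Put $K=K_0+n+1$.

Suppose that, for some $\eta>0$, the function $g-b-\eta\zeta-K\eta t$ takes a positive value. Then it has a positive maximum at a point $(t,x)$ with $t>0$. At this point
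\[
g>b,\qquad\partial_tg\ge b'+K\eta,\qquad\e\Delta g\le n\eta .
\]
We apply Lemma~\ref{lem:max} to $w=g(t)-\eta\zeta$. We have $\phi_r*g=0$ by \eqref{eq:phi}, and $\phi_r*\zeta\ge\zeta$ by Jensen's inequality. Thus $w-\phi_r*w\ge g$, and at $(t,x)$
\[
Lg=Lw+\eta L\zeta\ge\lambda g-K_0\eta\ge\lambda b-K_0\eta .
\]
Adding up, we find $\partial_tg-\e\Delta g+Lg\ge b'+\lambda b+\eta=F+\eta$, contrary to \eqref{eq:g}. Letting $\eta\to0$, we conclude that $g\le b$. The same argument applies to $-g$.
\end{proof}

\begin{corollary}\label{cor:est}
Under the assumptions of Proposition~\ref{prop:block}, the following hold.
\begin{enumerate}
\item[(i)] There is $C_*=C_*(N,\alpha,\beta,M)$ such that
\[
\sup_t|u(t)|_\beta\le|u(0)|_\beta+C_*T^{\kappa/s}\sup_t|u(t)|_\beta .
\]
\item[(ii)] If $\sigma\le\sigma'\le\sigma+\kappa$ and $0<t\le T$, then
\[
|u(t)|_{\sigma'}\le|u(0)|_{\sigma'}+CA\qquad\text{and}\qquad|u(t)|_{\sigma'}\le Ct^{-(\sigma'-\sigma)/s}A .
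\]
\item[(iii)] If $\e=0$, $\theta\in[0,1]$ and $\sigma>\theta s$, then $|u(t)-u(t')|_{\sigma-\theta s}\le C|t-t'|^\theta A$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:conv} and \eqref{eq:Lip}, $\|\partial_t(\chi*\nabla u)\|_\infty\le C|u|_\beta$. This controls the term $\|\chi*\nabla u\|_\infty$ in all three statements.

For the blocks, (i) follows from Proposition~\ref{prop:block} with $\sigma=\beta$, since $r^\kappa\min\{1,t/r^s\}\le t^{\kappa/s}$. Statement (ii) follows from the same proposition and the inequality $r^{\sigma-\sigma'}e^{-ct/r^s}\le Ct^{-(\sigma'-\sigma)/s}$.

For (iii), Lemma~\ref{lem:lin}, \eqref{eq:Dk} and Lemma~\ref{lem:LP}(ii) give
\[
\|\partial_t(\psi_r*u)\|_\infty=\|\psi_r*\cH(u)\|_\infty\le Cr^{-\alpha}\sn{\psi_r*u}_r+CAr^{\sigma-\alpha+\kappa}\le CAr^{1+\sigma-s}.
\]
Since also $\|\psi_r*u\|_\infty\le Ar^{1+\sigma}$, we get
\[
\|\psi_r*(u(t)-u(t'))\|_\infty\le CAr^{1+\sigma}\min\{1,|t-t'|/r^s\}\le CAr^{1+\sigma-\theta s}|t-t'|^\theta.\qedhere
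\]
\end{proof}

\subsection{A comparison principle}

The following is the usual touching argument.

\begin{lemma}\label{lem:comp}
Let $u\in\cS_0(T,M)$, and let $v$ be a classical solution on $[0,T]$, with any initial datum, such that $v-u$ is bounded. Then
\[
\|v(t)-u(t)\|_\infty\le\|v(0)-u(0)\|_\infty\qquad\text{for }0\le t\le T .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Lip}, there is $K$ such that $|\cH(u+\eta\zeta)-\cH(u)|<K\eta$ for all $\eta\in(0,1]$. The function $v-u-\eta\zeta-K\eta t$ attains its maximum at some point $(t,x)$. There $\nabla v=\nabla(u+\eta\zeta)$ and $p_v\le p_{u+\eta\zeta}$. Since $\cG$ is decreasing, \eqref{eq:Habs} gives $\cH(v)\ge\cH(u+\eta\zeta)$ at $(t,x)$. Hence $\partial_t(v-u)=\cH(u)-\cH(v)<K\eta$ at this point, which forces $t=0$. Letting $\eta\to0$, we obtain $v-u\le\|v(0)-u(0)\|_\infty$. As $\cH$ is odd, the same argument applies to $-u$ and $-v$.
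\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:LP}, $|u_0|_\beta\le|u_0|_\gamma\le\nu'$ for some $\nu'=C\nu$. Put $M=2\nu'+1$, and choose $T\in(0,1]$ with $C_*T^{\kappa/s}\le\frac12$. By Corollary~\ref{cor:est}(i), every $u\in\cS_\e(T',M)$ with $T'\le T$ and $u(0)=u_0$ satisfies
\begin{equation}\label{eq:apriori}
\sup_t|u(t)|_\beta\le2|u_0|_\beta\le M-1 .
\end{equation}

\emph{Step 1: existence for $\e\in(0,1]$.} For $0<t\le1$ and $0<\theta\le1$, convolution with the Gaussian satisfies $|e^{t\Delta}f|_\beta\le|f|_\beta$ and
\begin{equation}\label{eq:heat}
\|e^{t\Delta}f\|_{C^{1+\beta}}\le Ct^{-\frac{1+\beta}2}\|f\|_\infty,\qquad\|e^{t\Delta}f-f\|_\infty\le Ct^{\theta/2}[f]_\theta .
\end{equation}
Let $w\in X$ with $|w|_\beta\le M-1$, and let $t_0\le1$. Consider the continuous functions $u$ on $[0,t_0]\times\R^n$ with $u(0)=w$, with $u-w$ bounded, and with $u(t)\in X$ and $|u(t)|_\beta\le M$ for all $t$. They form a complete metric space for the distance $\sup_t\|u(t)-v(t)\|_{C^{1+\beta}}$. Put
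\[
I=\int_0^{t_0}(\e t)^{-\frac{1+\beta}2}dt,
\]
which is finite because $\beta<1$. By \eqref{eq:heat} and \eqref{eq:Lip}, the right side of \eqref{eq:duhamel} has seminorm $|\cdot|_\beta$ at most $M-1+CI$, and it depends on $u$ with Lipschitz constant at most $CI$. For a small $t_0$, depending on $\e$ and $M$ but not on $w$, it is therefore a contraction of this space into itself. Its fixed point lies in $\cS_\e(t_0,M)$.

Start with $w=u_0$. By \eqref{eq:apriori}, the construction can be repeated with the same $t_0$ until time $T$ is reached. This gives $u_\e\in\cS_\e(T,M)$ with $u_\e(0)=u_0$.

\emph{Step 2: the limit $\e\to0$.} By \eqref{eq:Lip}, the functions $\cH(u_\e(t))$ are bounded in $C^{\beta-\alpha}$, uniformly in $\e$ and $t$. So \eqref{eq:duhamel} and \eqref{eq:heat} give
\[
\Big\|u_\e(t)-u_0+\int_0^t\cH(u_\e(t'))\,dt'\Big\|_\infty\le C\e^{\frac{\beta-\alpha}2},
\]
and the integrals here are uniformly bounded and equicontinuous in $(t,x)$. Hence $u_\e$ converges locally uniformly, along a sequence $\e\to0$, to a continuous function $u$ with $|u(t)|_\beta\le M$. The last assertion of Lemma~\ref{lem:H} yields
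\begin{equation}\label{eq:int}
u(t)=u_0-\int_0^t\cH(u(t'))\,dt' .
\end{equation}
Thus $u\in\cS_0(T,M)$ is a classical solution, and $u-u_0$ is bounded. Uniqueness follows from Lemma~\ref{lem:comp}.

\emph{Step 3: regularity.} Starting from \eqref{eq:apriori} and applying the first inequality of Corollary~\ref{cor:est}(ii) finitely many times, we get
\begin{equation}\label{eq:prop}
\sup_t|u(t)|_\sigma\le C|u_0|_\sigma\qquad\text{for every }\sigma\ge\beta .
\end{equation}
Recall that $\gamma-\rho s=\beta$. Corollary~\ref{cor:est}(iii), with $\theta=\rho$ and with $\sigma=\gamma$ or $\sigma=1+\gamma$, now gives
\begin{align}
|u(t)-u(t')|_\beta&\le C|t-t'|^\rho|u_0|_\gamma,\label{eq:time1}\\
|u(t)-u(t')|_{1+\beta}&\le C|t-t'|^\rho|u_0|_{1+\gamma}.\label{eq:time2}
\end{align}
By Lemma~\ref{lem:LP}(i), estimate \eqref{eq:main2} follows from \eqref{eq:prop} and \eqref{eq:time2}. By \eqref{eq:int}, $\|u(t)-u(t')\|_\infty\le C|t-t'|$. Together with \eqref{eq:time1}, this bounds the first norm in \eqref{eq:main1}. Finally, \eqref{eq:Lip} and \eqref{eq:time1} bound $\cH(u)$ in $C^\rho([0,T],C^{\beta-\alpha})$. In view of \eqref{eq:int}, this bounds the second norm in \eqref{eq:main1}.
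\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
We start from \eqref{eq:prop} with $\sigma=\gamma$ and apply the second inequality of Corollary~\ref{cor:est}(ii) on the intervals $[t/2,t]$. By induction,
\[
|u(t)|_\sigma\le Ct^{-(\sigma-\gamma)/s}\qquad\text{for all }\sigma\ge\gamma,\ 0<t\le T .
\]
So $u(t)$ is smooth. Let $k\ge1$, and note that $k+\beta>\gamma$. Use the last bound with $\sigma=k+\beta$, and then with $\sigma=k+\beta+s$ in Corollary~\ref{cor:est}(iii) with $\theta=1$. For $t/2\le t'\le t$ this gives
\[
|u(t)|_{k+\beta}\le Ct^{\rho-k/s},\qquad|u(t)-u(t')|_{k+\beta}\le Ct^{\rho-k/s-1}(t-t').
\]
We have $k+\rho-k/s=\rho+k\alpha/s\ge\mu$ and $\mu<1$. Hence $f(t)=t^k\nabla u(t)$ satisfies
\[
\|f(t)\|_{C^{k+\beta}}\le Ct^\mu,\qquad\|f(t)-f(t')\|_{C^{k+\beta}}\le Ct^{\mu-1}(t-t')\quad\text{for }t/2\le t'\le t .
\]
Using the first bound for $t'<t/2$ and the second otherwise, we obtain $\|f(t)-f(t')\|_{C^{k+\beta}}\le C(t-t')^\mu$ for all $0\le t'\le t\le T$.
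\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}]
Apply Lemma~\ref{lem:comp} with $v=u^y$, with $v=u(\cdot+h,\cdot)$ on $[0,T-h]$, and with $v=0$ when $u_0$ is bounded. In the first two cases, divide by $|y|$ or $h$ and pass to the limit, using that $\partial_tu\in C([0,T],C_b(\R^n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:decay}]
Let $|y_j|\to\infty$. As in Step 2, a subsequence of the translates $u^{y_j}$ converges locally uniformly to an element of $\cS_0(T,M)$. This limit is bounded and has initial datum $0$, so it vanishes by Lemma~\ref{lem:comp}. Hence $u(t,x)\to0$ as $|x|\to\infty$.

By \eqref{eq:prop}, $u(t)\in C^{1+\sigma}$ for some $\sigma\in(\beta,1)$. Cutting off and mollifying, we approximate $u(t)$ uniformly by functions in $C_c^\infty(\R^n)$ that are bounded in $C^{1+\sigma}$. By interpolation they converge in $C^{1+\beta}$, so $u(t)\in\cC_0^{1+\beta}$. Finally, $\partial_tu(t)$ is a limit of difference quotients in $C^{\beta-\alpha}$, and so it belongs to $\cC_0^{\beta-\alpha}$. The regularity in time is given by \eqref{eq:main1}.
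\end{proof}

\begin{remark}\label{rem:balls}
For every classical solution $v$ of \eqref{eq:flow} with Lipschitz datum $u_0$, the difference $v-u_0$ is bounded. Uniqueness in Theorem~\ref{th:main} therefore holds among all classical solutions. This follows from the familiar comparison with shrinking balls (cf.\ \cite{SV}).

Let $c_1$ be the fractional mean curvature of the unit ball, and put $K=c_1+1$ and $R=1+KT$. For $x_0\in\R^n$, define
\[
Z=\Big(x_0,\ u_0(x_0)+2R\sqrt{1+\|\nabla u_0\|_\infty^2}\Big),\qquad d(t,x)=|Z-(x,v(t,x))| .
\]
Then $d(0,\cdot)\ge2R$. Suppose that the compact set $\{d+Kt\le R\}$ is nonempty, and let $(t,x)$ be a point of it with least $t$. Then $t>0$ and $\partial_td(t,x)\le-K$. The ball with centre $Z$ and radius $R-Kt\ge1$ lies above the graph of $v(t)$ and touches it at $(x,v(t,x))$. So \eqref{eq:Hset} gives $H(v)\ge-c_1$ there, and
\[
\partial_td=-\partial_tv/Q(v)=H(v)\ge-c_1>-K,
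\]
a contradiction. Thus $Z$ stays above the graph, which bounds $v(t,x_0)-u_0(x_0)$ from above, uniformly in $x_0$. The lower bound follows by considering $-v$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} H. Abels and M. Kassmann, \emph{The Cauchy problem and the martingale problem for integro-differential operators with non-smooth kernels}, Osaka J. Math. 46 (2009), 661--683.

\bibitem{AL} T. Alazard and O. Lazar, \emph{Paralinearization of the Muskat equation and application to the Cauchy problem}, Arch. Ration. Mech. Anal. 237 (2020), 545--583.

\bibitem{AFW} A. Attiogbe, M. M. Fall and T. Weth, \emph{Short time existence and smoothness of the nonlocal mean curvature flow of graphs}, arXiv:2205.01248.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 209--246.

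\bibitem{CS} L. A. Caffarelli and P. E. Souganidis, \emph{Convergence of nonlocal threshold dynamics approximations to front propagation}, Arch. Ration. Mech. Anal. 195 (2010), 1--23.

\bibitem{Ca} S. Cameron, \emph{Eventual regularization of fractional mean curvature flow}, arXiv:1905.09184.

\bibitem{CN} A. Cesaroni and M. Novaga, \emph{Fractional mean curvature flow of Lipschitz graphs}, arXiv:2103.11346.

\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen, \emph{Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry}, arXiv:2407.05313.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{Fa} M. M. Fall, \emph{Regularity results for nonlocal equations and applications}, Calc. Var. Partial Differential Equations 59 (2020).

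\bibitem{Im} C. Imbert, \emph{Level set approach for fractional mean curvature flows}, Interfaces Free Bound. 11 (2009), 153--176.

\bibitem{JL} V. Julin and D. A. La Manna, \emph{Short time existence of the classical solution to the fractional mean curvature flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 983--1016.

\bibitem{Li} D. Li, \emph{On a frequency localized Bernstein inequality and some generalized Poincar\'e-type inequalities}, Math. Res. Lett. 20 (2013), 933--945.

\bibitem{LZ} C. Ling and G. Zhao, \emph{Nonlocal elliptic equation in H\"older space and the martingale problem}, arXiv:1907.00588.

\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MW} B.-V. Matioc and C. Walker, \emph{The nonlocal mean curvature flow of periodic graphs}, arXiv:2207.07474.

\bibitem{SV} M. S\'aez and E. Valdinoci, \emph{On the evolution by fractional mean curvature}, Comm. Anal. Geom. 27 (2019), 211--249.

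\bibitem{WZ} H. Wang and Z. Zhang, \emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys. 301 (2011), 105--129.

\bibitem{ZZ} X. Zhang and G. Zhao, \emph{Dirichlet problem for supercritical nonlocal operators}, arXiv:1809.05712.

\end{thebibliography}

\end{document}
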